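\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\z{\zeta}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\s{\mathfrak s}
\def\fa{\mathfrak a}
\def\G{{\cal G}}
\def\V{{\cal V}}
\def\Y{{\cal Y}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\C{\mathbb C}
\def\bX{{\bf X}}
\def\bT{{\bf T}}
\def\bK{{\bf K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
{\large\bf A Single B\"acklund Transformation Determines the mKdV Hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3in

\begin{abstract}
The gauge matrix of the type-II B\"acklund transformation of the sinh-Gordon
model also generates B\"acklund transformations for the other flows of the mKdV
hierarchy. We determine all equations for which it does so. Only the space
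component of one transformation is given, with its parameters fixed, and no Lax
pair is assumed for the equation. The local equations that admit it turn out to
be exactly the combinations of positive mKdV flows and the two exponential terms
of the sinh-Gordon equation. When iterated integrals of these exponentials are
allowed, one obtains in addition all negative flows, an explicit family of
non-isospectral flows which fix the poles of the gauge matrix, and nothing else.
In each case the time component of the transformation is unique. The result is
proved for every affine Lie algebra, twisted or untwisted, and for rational gauge
matrices of any degree which are regular at zero and infinity in the principal
gradation.
\end{abstract}

\section{Introduction}

A B\"acklund transformation (BT) is a system of differential relations which
turns one solution of a nonlinear equation into another. Its iteration is the
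classical source of multi-soliton solutions \cite{rogers}.

Frozen at a point, the same relations describe an integrable defect \cite{bcz}.
They are said to be of type I when only the two fields appear, and of type II
when auxiliary fields are present \cite{cz}. Both types come from a gauge matrix
$K$ connecting two Lax pairs \cite{aagz}.

In \cite{grz}, Gomes, Retore and Zimerman conjectured that the type-II matrix of
the sinh-Gordon model serves the whole mKdV hierarchy, and checked this for the
times $t_{\pm3}$ and $t_{\pm5}$. Their construction was later carried over to the
KdV hierarchy \cite{grz2}, to the $A_n$ Toda and KdV hierarchies
\cite{fglz,fglz2} and to the Chen--Lee--Liu hierarchy \cite{cll}. That one matrix
serves all flows is also a feature of the dressing method \cite{zs,schiff,tu}.
These works start from the equations and produce the transformation. They do not
say how far the universality of $K$ extends, that is, which equations can share a
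given space component.

Two related questions have known answers. McLaughlin and Scott \cite{ms} showed
that a BT of a restricted form exists for $\phi_{xt}=F(\phi)$ only if $F''$ is
proportional to $F$. Sakovich \cite{sak1,sak2} studied the evolution equations
with a prescribed space Lax operator. He showed that an operator without a
parameter admits a class of equations depending on an arbitrary function of the
field and its derivatives, and he derived discrete hierarchies from operators
with a free spectral parameter. A BT with fixed parameters involves the Lax
operator at finitely many spectral values only, so one might expect it to be
shared by a very large class.

The aim of this paper is to show that this is not so, and to give the exact list.
For the type-II transformation of \cite{grz}, with any one choice of its
parameters, the list of local equations
$\phi_{xt}=F(x,t,\phi,\phi_x,\phi_{xx},\dots)$ is
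\begin{equation}
\phi_{xt}=\sum_{n\ge0}c_n(t)\,F_{2n+1}+b_+(t)\,e^{2\phi}-b_-(t)\,e^{-2\phi},
\label{intro}
\end{equation}
where the sum is finite and $F_1=v_x$, $F_3=\frac14(v_{xxx}-6v^2v_x),\dots$ are
the mKdV flows of $v=\phi_x$. Here $F$ is an arbitrary analytic function of any
order, and the transformed field may a priori obey a different equation. We solve
the same problem for nonlocal equations of the kind found in the negative
sub-hierarchy, for any affine algebra and for gauge matrices of any degree.

The sufficiency part of our result contains the conjecture of \cite{grz} for all
positive and negative times. It is a form of the dressing argument, and we claim
no novelty for its method. The necessity part and the uniqueness of the time
component are, to our knowledge, new. Their proof composes the transformation
many times with its inverse. This forces a zero curvature representation to
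arbitrarily high order around a pole of $K$, from which the spectral parameter is
recovered.

In section 2 we set up the hierarchy and its non-isospectral extension. In
section 3 we define the gauge matrices and state the main result. Section 4
constructs the BT for every equation in the list, and section 5 proves that there
are no others. In section 6 we work out the type-II and type-I transformations of
the $sl(2)$ case. Two steps of the proof are placed in the appendices.

\section{The Generalized mKdV Hierarchy}

Let $\g$ be a complex simple Lie algebra with Killing form $(\ ,\ )$. We identify
its elements with their adjoint matrices, so that automorphisms act by
conjugation. A centerless affine algebra in the principal gradation can be
written as
\begin{equation}
\G=\bigoplus_{j\in\mathbb Z}\z^j\g_j ,
\end{equation}
where $\g_j$ is the eigenspace with eigenvalue $\omega^j$, $\omega=e^{2\pi i/\ell}$,
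of a Coxeter automorphism $\gamma$ of order $\ell\ge2$. Subscripts such as
$\ge0$ or $<0$ denote projections on grades.

We use the following standard facts \cite{ds,kac}. The subalgebra $\h=\g_0$ is
abelian. The space $\g_1$ has a basis $e_0,\dots,e_r$ with
$[H,e_i]=\alpha_i(H)e_i$ for $H\in\h$, where the $\alpha_i$ are distinct and
nonzero. The space $\g_{-1}$ has a basis $f_i$ of opposite weights, with
$[e_i,f_j]=\delta_{ij}h_i$. The elements $\z e_i$ generate $\G_{>0}$, so the $e_i$
generate $\g$. Finally $E=\sum_i e_i$ is regular semisimple. Its centralizer $\s$
is therefore abelian and $\s^\perp=[E,\g]$.

Two elementary properties will be used several times.
\begin{itemize}
\item[(I)] {\it If $B\in\g$, $s\in\C$ and $[e_i,B]=s\,e_i$ for all $i$, then $B=0$
and $s=0$.} Indeed, $\ad B$ acts as $-js$ on the $j$-fold brackets of the $e_i$,
and these span $\g$. If $s\ne0$ it is invertible, which contradicts $[B,B]=0$.
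Hence $s=0$ and $B$ is central. In particular $\h\cap\s=0$.

\item[(II)] {\it Let $P$ be a polynomial in $\z^\ell$ with $P(0)\neq0$. Choose one
zero $\mu$, of multiplicity $n_\mu$, in each orbit of $\z\to\omega\z$. Taylor
expansion in $z=\z-\mu$ identifies $\G/P\G$, and also $\G_{\ge M}/P\G_{\ge M}$ for
every $M$, with $\bigoplus_\mu\g[z]/(z^{n_\mu})$.} This follows from polynomial
interpolation and averaging over the cyclic group.
\end{itemize}

The space Lax operator is $\pa_x+A$, with
\begin{equation}
A=\z E+v,\qquad v=\phi_x\in\h .
\end{equation}
There is a series $\Theta=\exp\sum_{j\ge1}\z^{-j}\theta_j$, whose coefficients
$\theta_j\in\g_{-j}$ are differential polynomials in $v$, such that
\begin{equation}
\Theta^{-1}(\pa_x+A)\Theta=\pa_x+A',\qquad
A'=\z E+\sum_{j\ge1}\z^{-j}a_j,\quad a_j\in\s .
\label{theta}
\end{equation}
Any other series of this form with this property, local or not, differs from
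$\Theta$ by a right factor which is the exponential of an $\s$-valued series
\cite{ds}. At $\z=0$ we take instead a formal solution of the linear problem,
\begin{equation}
\pa_x\Phi=-A\Phi,\qquad \Phi=e^{-\phi}\exp\sum_{j\ge1}\z^jI_j,\quad I_j\in\g_j .
\label{Phi}
\end{equation}
The components of the $I_j$ are built from iterated integrals of the
$e^{\alpha_i(\phi)}$. They are the nonlocal variables of the negative
sub-hierarchy.

By a {\it function} we mean an analytic function, defined near a chosen base
point, of $x$, $t$ and finitely many of the independent variables
$\phi,\phi_x,\phi_{xx},\dots$ and $I_1,I_2,\dots$. Its {\it order} is that of the
highest derivative of $\phi$ in it, and is zero if there is none. It has
{\it depth} at most $M$ if it involves no $I_j$ with $j>M$, and it is {\it local}
if it involves no $I_j$ at all. For $\xi\in\G_{\ge0}$ define a vector field in the
variables $\phi,I_j$ by $Z_\xi\Phi=-\xi\Phi$. These vector fields span all
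directions, satisfy $[Z_\xi,Z_{\xi'}]=Z_{[\xi,\xi']}$, and for $\xi\in\G_{>M}$ they
annihilate the functions of depth at most $M$. The total $x$-derivative is
\begin{equation}
D=\pa_x+Z_{\z E}+Z_v+\sum_{k\ge1}\phi^{(k+1)}\cdot\frac{\pa}{\pa\phi^{(k)}},
\end{equation}
where $\pa_x$ now acts on the explicit dependence only.

The flows are given by the zero curvature condition $[D+A,\pa_t+\V]=0$, that is,
\begin{equation}
\phi_{xt}=F,\qquad D\V+[A,\V]=F\in\h .
\label{zc}
\end{equation}
We allow $\V=V+\rho(\z)\pa_\z$, so that $[A,\V]=[A,V]-\rho E$. Choose the following
data, which may depend on $t$: an element $S\in\G_{>0}$ commuting with $E$, an
element $U\in\G_{<0}$, and
\begin{equation}
\rho=\kappa\z+\rho_-,\qquad \kappa\in\C,\quad \rho_-\in\z^{1-\ell}\,\C[\z^{-\ell}].
\end{equation}
Counting $\rho_-\pa_\z$ as a term of negative grade, put
\begin{equation}
\V_{S,U,\rho}=\left(\Theta S\Theta^{-1}\right)_{\ge0}
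+\kappa\,(\z\pa_\z+xA)
+\left(\Phi\,(U+\rho_-\pa_\z)\,\Phi^{-1}\right)_{<0}.
\label{V}
\end{equation}
Before projection, the first and third terms commute with $D+A$. After projection
their commutators with $D+A$ have grade both $\ge0$ and $\le0$, and so lie in
$\h$. The second term contributes $\kappa D(xv)$. Thus (\ref{V}) solves
(\ref{zc}), with a right hand side which we call $F_{S,U,\rho}$.

The flows with $\rho=0$ form the hierarchy. The element $S$ gives the positive
sub-hierarchy and $U$ gives the negative one, including the even flows of
\cite{even}. For $sl(2)$, the times $t_N$ of \cite{grz} correspond to $S=\z^NE$ for
$N>0$ and $U=\z^NE$ for $N<0$. The flows with $\rho\ne0$ are non-isospectral in the
sense of \cite{bzm}.

We also need the solutions of the homogeneous equation.
\begin{itemize}
\item[(III)] {\it Let $\G_{\ge0}$ act on a space ${\cal W}$, and let $u$ be a
${\cal W}$-valued function of depth at most $M$ with $Du+A\cdot u=0$. Then $u$ has
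order zero, $\pa_xu=0$, and}
\begin{equation}
\nabla_\xi u:=Z_\xi u+\xi\cdot u=0,\qquad \xi\in\G_{\ge0}.
\end{equation}
{\it In particular $\xi\cdot u=0$ for $\xi\in\G_{>M}$.}
\end{itemize}
To see this, suppose that $u$ has order $k\ge1$. Differentiating the equation with
respect to $\phi^{(k+1)}$ gives $\pa u/\pa\phi^{(k)}=0$, a contradiction. So the
order is zero, and the equation is affine in $v$. It splits into $\nabla_Hu=0$ for
$H\in\h$ and $(\pa_x+\nabla_{\z E})u=0$. Now $\nabla$ is a representation, so
\begin{equation}
(\ad\nabla_H)^k(\pa_x+\nabla_{\z E})=\sum_i\alpha_i(H)^k\,\nabla_{\z e_i},
\qquad k\ge1 .
\label{vdm}
\end{equation}
If the $\alpha_i(H)$ are distinct and nonzero, each $\nabla_{\z e_i}$ is a linear
combination of the operators (\ref{vdm}), by the Vandermonde determinant. Hence
$\nabla_{\z e_i}u=0$, and the claim follows.

Below, ${\cal W}$ is either finite dimensional or a space of analytic vector
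fields. The same proof applies when all equalities are read modulo a finite
dimensional invariant subspace of ${\cal W}$. The use of $\G_{>0}$ to control the
cohomology of $D$ is in the spirit of Feigin and Frenkel \cite{ff}.

\section{On the B\"acklund-Gauge Matrix}

Let the auxiliary fields $y$ range over a ball $\Y\subset\C^d$, $d\ge1$. A
{\it B\"acklund-gauge matrix} is a function $K(y;\z)\in\Aut\g$, analytic in $y$ and
rational in $\z$ with a denominator independent of $y$, such that:
\begin{itemize}
\item[(a)] $K(y;\omega\z)=\gamma K(y;\z)\gamma^{-1}$, $K(y;\infty)=1$, and $K$ is
regular at $\z=0$;
\item[(b)] no auxiliary field is redundant, i.e.\ the differential of $y\mapsto K$
is injective;
\item[(c)] there are $f(v,y)$ and $w(v,y)\in\h$ such that, for every $v$, the
equation $y_x=f(v,y)$ implies
\begin{equation}
\pa_xK=KA-\tilde AK,\qquad \tilde A=\z E+w .
\label{gauge}
\end{equation}
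\end{itemize}
The type-I and type-II matrices of \cite{grz} are of this kind (section 6), and
examples exist for every affine algebra (appendix B). The B\"acklund parameters
are fixed numbers throughout.

Since $K$ is not constant, it has at least one pole $\mu\ne0,\infty$. Let $P$ be
its least denominator, which is a polynomial in $\z^\ell$. The matrix $K^{-1}$ is
the transpose of $K$ for the Killing form and has the same denominator. Writing
$K=1+\z^{-1}k_1(y)+\cdots$, the term of (\ref{gauge}) of order $\z^0$ at infinity
gives
\begin{equation}
w=v+c(y),\qquad c=[k_1,E].
\end{equation}
The matrix $K(y;0)$ commutes with $\gamma$, so its logarithmic derivatives lie in
$\h$. Thus $K(y;0)=e^{-Q(y)}\Pi$, with $Q(y)\in\h$ and $\Pi$ a constant
automorphism commuting with $\gamma$. The transformed field and its nonlocal
variables are
\begin{equation}
\psi=\Pi\phi\Pi^{-1}+Q(y),\qquad \tilde\Phi=K\Phi\Pi^{-1}.
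\label{psi}
\end{equation}
By (\ref{gauge}), $\tilde\Phi$ solves (\ref{Phi}) for $\psi$, and $\psi_x=w$. For
fixed $y$ this change of variables is invertible and preserves depth. Its inverse
is generated by $K^{-1}$, which is again a B\"acklund-gauge matrix, with the same
equation for $y_x$.

The equation (\ref{gauge}) extends to an action of a Lie algebra. Let $\cL$ be the
algebra of operators $V+\rho\pa_\z$ with $V\in\G$ and
$\rho\in\z\,\C[\z^{\pm\ell}]$, where $\rho$ vanishes at the poles of $K$. {\it For
each $\xi\in\cL$ there are a unique vector field $X_\xi$ on $\Y$ and a unique
$\tilde\xi(y)\in\cL$ with}
\begin{equation}
X_\xi K=K\xi-\tilde\xi K .
\label{X}
\end{equation}
Uniqueness is immediate. For any tangent vector $X$, the matrix $(XK)K^{-1}$ is
regular at $\z=0$ and vanishes at $\z=\infty$. Hence $\tilde\xi$ is the only element
for which
\begin{equation}
K\xi K^{-1}-\tilde\xi\quad\hbox{is regular at $\z=0$ and vanishes at $\z=\infty$},
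\label{tilde}
\end{equation}
and then (b) fixes $X_\xi$. If (\ref{X}) holds for $\xi$ and $\xi'$, the commutator
of the two equations shows that it holds for $[\xi,\xi']$, with
\begin{equation}
X_{[\xi,\xi']}=[X_\xi,X_{\xi'}],\qquad
\widetilde{[\xi,\xi']}=X_\xi\tilde\xi'-X_{\xi'}\tilde\xi+[\tilde\xi,\tilde\xi'] .
\label{cocycle}
\end{equation}
By (c) it holds for all $\xi=\z E+v$, and these elements generate $\G_{\ge0}$. For
$\xi\in P\G$ it holds with $X_\xi=0$, because $K\xi K^{-1}$ is then a Laurent
polynomial. By (II) it holds on all of $\G$. The operators $\rho\pa_\z$ are treated
in appendix B. Note that $\tilde H=H$ for $H\in\h$, and that the space component
of the BT reads $y_x=X_A$.

We can now pose the problem. Consider a pair of equations and a candidate time
component,
\begin{equation}
\phi_{xt}=F[\phi],\qquad \psi_{xt}=G[\psi],\qquad y_t=T[\phi;y].
\label{triple}
\end{equation}
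Here $F$ and $G$ are arbitrary $\h$-valued functions in the sense of section 2,
with $G$ defined near the image of the base point. The function $T$ may also
depend on $y$, and is regarded as a vector field in $y$. We call $(F,G,T)$
{\it compatible} with $K$ if the first and third equations imply
$y_{xt}=y_{tx}$ and the second equation. Explicitly, we require the identities
\begin{align}
DT+[X_A,T]&=X_F, \label{C1}\\
G[\psi]&=F[\phi]+Tc, \label{C2}
\end{align}
where $D$ does not act on $y$ and $Tc$ is the derivative of $c(y)$ along $T$. No
Lax pair is assumed for $F$ or $G$, and $T$ is not assumed to come from a gauge
transformation.

\medskip
\noindent{\bf Main result.} {\it Let $K$ be any B\"acklund-gauge matrix. A triple
$(F,G,T)$ is compatible with $K$ if and only if there are data $S,U,\rho$,
depending only on $t$, such that $\rho$ vanishes at every pole of $K$ and
\begin{equation}
F=F_{S,U,\rho}[\phi],\qquad G=F_{S,\,\Pi U\Pi^{-1},\,\rho}[\psi],\qquad
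T=X_{\V_{S,U,\rho}} .
\label{main}
\end{equation}
In particular $F$ determines $G$ and $T$. If $F$ is local, then $\rho=0$ and
\begin{equation}
\phi_{xt}=F_{S,0,0}+\sum_{i=0}^r b_i(t)\,e^{\alpha_i(\phi)}h_i .
\label{local}
\end{equation}}

\section{B\"acklund Transformation for the Positive and Negative Flows}

We first show that every triple (\ref{main}) is compatible. Let
$\V=\V_{S,U,\rho}$, which takes values in $\cL$, and let $T=X_\V$. Applying the
homomorphism $X$ to (\ref{zc}) gives (\ref{C1}). Next we compute $\tilde\V$ from
(\ref{tilde}), one end of the spectral line at a time.
\begin{itemize}
\item {\it Grades $\ge0$.} At $\z=\infty$ we have
$\rho(\pa_\z K)K^{-1}=O(\z^{-1})$, so
\begin{equation}
K\V K^{-1}=\rho\pa_\z+(K\Theta)S(K\Theta)^{-1}+\kappa x\tilde A+O(\z^{-1}).
\end{equation}
By (\ref{gauge}), the series $K\Theta$ brings $\pa_x+\tilde A$ to the form
(\ref{theta}). It thus differs from $\Theta[\psi]$ by a right factor commuting
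with $S$, and may be replaced by $\Theta[\psi]$.

\item {\it Grades $<0$.} At $\z=0$ we have, by (\ref{psi}),
\begin{equation}
K\V K^{-1}=\kappa\z\pa_\z
+\tilde\Phi\,(\Pi U\Pi^{-1}+\rho_-\pa_\z)\,\tilde\Phi^{-1}+O(1).
\end{equation}
\end{itemize}
Together these give $\tilde\V=\V_{S,\Pi U\Pi^{-1},\rho}[\psi]$. The total
$x$-derivative on functions of $\phi$ and $y$ is $D+X_A$. Using (\ref{cocycle}) we
find
\begin{equation}
F_{S,\Pi U\Pi^{-1},\rho}[\psi]=(D+X_A)\tilde\V+[\tilde A,\tilde\V]
=\widetilde{D\V}+\widetilde{[A,\V]}+X_\V\tilde A=F+Tc,
\end{equation}
which is (\ref{C2}). By (\ref{X}), the time component takes the gauge form
\begin{equation}
\pa_tK=K\V-\tilde\V K .
\label{Kt}
\end{equation}
For $\rho=0$ this is the universality conjectured in \cite{grz}, for all times at
once. Formula (\ref{psi}) supplies the integration constants to be used in the
nonlocal terms of $\psi$. For $\rho\neq0$ it agrees with the known rule that the
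poles of a Darboux matrix move with the spectral parameter \cite{cies}, since here
they stay at rest.

\section{From One B\"acklund Transformation to the Hierarchy}

Now let $(F,G,T)$ be any compatible triple. Let $n\ge1$ bound the order of $F$, and
let $M$ bound the depth of $T$.

\subsection{Chains of transformations}

Take $N$ copies $y_1,\dots,y_N$ of the auxiliary fields. Put $K_j=K(y_j)$ for odd
$j$ and $K_j=K(y_j)^{-1}$ for even $j$, and let $\bK=K_N\cdots K_1$. Starting from
$\phi_0=\phi$, let $\phi_j$ be the transform of $\phi_{j-1}$ by $K_j$. When all the
$y_j$ have their base value, these fields alternate between the base point and its
image. We work near that configuration.

For $\xi\in\G_{\ge0}$ put $\xi_0=\xi$, and let $\xi_j\in\G_{\ge0}$ be the element
$\tilde\xi_{j-1}$ computed for $K_j$. Let $\bX_\xi$ be the vector field on $\Y^N$
whose $j$-th component is $X_{\xi_{j-1}}$, also computed for $K_j$. The space
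component of the chain is then $(y_1,\dots,y_N)_x=\bX_A$, and
\begin{equation}
\bX_\xi\bK=\bK\xi-\xi_N\bK,\qquad [\bX_\xi,\bX_{\xi'}]=\bX_{[\xi,\xi']} .
\label{chain}
\end{equation}
The first relation is a telescoping sum. The second follows by induction on $N$:
the two relations imply that $\xi_N$ obeys the second identity of (\ref{cocycle}),
and this gives the commutation relation for $N+1$.

Let $\bT$ be the vector field whose $j$-th component is $T$, evaluated at $y_j$ and
at the even-numbered field among $\phi_{j-1},\phi_j$. Let $v_t=F$, and let the $y_j$
evolve by $\bT$. Applying (\ref{C2}) to one link after another, we find that the
odd-numbered fields obey the equation $G$ and the even-numbered ones obey the
equation $F$. Then (\ref{C1}), applied to each link, says that the cross
derivatives of each $y_j$ agree. In other words,
\begin{equation}
D\bT+[\bX_A,\bT]=\bX_F .
\label{bigC}
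\end{equation}
The order of $\bT$ plays no role. Its depth is at most $M$, for every $N$.

\subsection{The algebra acting on a chain}

Let $\fa$ be the Lie algebra of all the $\bX_\xi$. These vector fields are
analytic, so $\fa$ is unchanged by restriction to an open subset of $\Y^N$. If
$\xi\in P^N\G_{\ge0}$, then $\xi_j\in P^{N-j}\G_{\ge0}$ and $\bX_\xi=0$. By (II),
$\fa$ is a quotient of $\g\otimes R$, with $R$ a finite sum of truncated polynomial
rings. Since $\ad\g$ generates all linear maps of $\g$, every ideal of
$\g\otimes R$ has the form $\g\otimes J$ with $J$ an ideal of $R$. Hence
\begin{equation}
\fa\simeq\bigoplus_\mu\g[z]/(z^{m_\mu}),\qquad z=\z-\mu,
\label{a}
\end{equation}
with one pole $\mu$ from each orbit. We claim that
\begin{equation}
m_\mu\ge N .
\label{m}
\end{equation}

Write $K=z^{-k}(C(y)+O(z))$ near $\mu$, with $k\ge1$ and $C\not\equiv0$. The leading
term of (\ref{X}) is
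\begin{equation}
X_\xi C=C\,\xi(\mu)-\tilde\xi(\mu)\,C .
\end{equation}
If a vector $B\in\g$ is annihilated by $C(y)$ for all $y$, this shows that
$[\xi(\mu),B]$ is annihilated too. The values $\xi(\mu)$ fill $\g$, so the common
kernel of the $C(y)$ is a proper ideal of $\g$, and is therefore zero. The same is
true for $K^{-1}$. Starting from any $B\ne0$, we can thus choose $y_1,\dots,y_N$ in
turn so that the product of the leading coefficients of the $K_j$ does not
annihilate $B$.

By (II) there is $\xi\in\G_{\ge0}$ with $\bX_\xi=0$ and $\xi=z^{m_\mu}(B+O(z))$. At
the chosen point, $\bK\xi\bK^{-1}$ has leading power $z^{m_\mu-Nk}$. But by
(\ref{chain}) it equals the polynomial $\xi_N$. This proves (\ref{m}).

\subsection{A zero curvature representation around a pole}

Modulo the finite dimensional space $\fa$, equation (\ref{bigC}) is homogeneous.
Property (III) gives $[\bX_\xi,\bT]\in\fa$ for $\xi\in\G_{>M}$, and by (II) these
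$\bX_\xi$ exhaust $\fa$. {\it Thus $\ad\bT$ is a derivation of $\fa$.}

The derivations of an algebra $\g\otimes R$ are well known. By Whitehead's lemma,
after subtracting an inner derivation we may assume that $\g\otimes1$ is
annihilated. By Schur's lemma what remains is $1\otimes\delta$, and the Leibniz
rule makes $\delta$ a derivation of $R$. It annihilates idempotents, so it
preserves each summand of (\ref{a}). On $\C[z]/(z^m)$ it is $\rho\,\pa_z$, where
$\rho$ vanishes at $z=0$ because $\delta(z^m)=0$.

Fix a pole $\mu$ and put $m=m_\mu$. On the corresponding summand we can write,
uniquely,
\begin{equation}
\ad\bT=\V=V+\rho\,\pa_z,\qquad V=\sum_{k=0}^{m-1}V_kz^k,\quad
\rho=\sum_{k=1}^{m-1}\rho_kz^k,
\end{equation}
with coefficients of depth at most $M$. The adjoint action of (\ref{bigC}) becomes
$D\V+[A,\V]=F$ modulo $z^m$. Its $\pa_z$ part is $D\rho=0$, so $\rho$ depends only on
$t$, by (III). The remaining part is
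\begin{equation}
DV_k+[v+\mu E,V_k]+[E,V_{k-1}]-\rho_kE=\delta_{k0}F,\qquad 0\le k<m,
\label{rec}
\end{equation}
with $V_{-1}=0$ and $\rho_0=0$.

\subsection{Recovering the spectral parameter}

If $V_k$ has positive order, the order of $DV_k$ is greater by one. By (\ref{rec}),
the order of $V_k$ is then at most $\max(n-1-k,0)$. This descent is the one used by
Sakovich \cite{sak2} when the spectral parameter is given. Here the series is
truncated and nonlocal variables are present, so a further argument is needed.

Let $\cP_k$ be the space of functions whose values $V+\rho\pa_z$ contain no power
of $z$ above $z^k$. For $\xi$ of grade $j\ge0$, the operator
$\nabla_\xi=Z_\xi+\ad\xi$ maps $\cP_k$ into $\cP_{k+j}$. Let $\V^*$ be the part of
$\V$ containing the powers $z^k$ with $k\ge n$. It has order zero, and
$D\V^*+[A,\V^*]\in\cP_n$. Separating the dependence on $v$, we get
\begin{equation}
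\nabla_H\V^*\in\cP_n,\qquad(\pa_x+\nabla_{\z E})\V^*\in\cP_n .
\end{equation}
From (\ref{vdm}) it follows that $\nabla_{\z e_i}\V^*\in\cP_{n+1}$. Taking
commutators, $\nabla_\xi\V^*\in\cP_{n+j}$ for every $\xi\in\G$ of grade $j\ge1$. If
$j>M$, the term $Z_\xi\V^*$ vanishes, and we conclude that $[\xi,\V]\in\cP_{n+j}$.

Choose a multiple $L\ge M$ of $\ell$, and take $\xi=\z^{L+1}e_i$. Then
\begin{equation}
[e_i,\z^{L+1}V]-(L+1)\,\z^L\rho\,e_i\in\cP_{n+L+1},\qquad i=0,\dots,r .
\end{equation}
Apply (I) to the coefficient of each $z^k$ with $n+L+1<k<m$. It shows that, modulo
$z^m$, both $\z^{L+1}V$ and $\z^L\rho$ are polynomials of degree at most $n+L+1$. We
replace $V$ and $\rho$ by the Laurent polynomials in $\z$ obtained from these
polynomials on dividing by $\z^{L+1}$ and $\z^L$. The expression
\begin{equation}
\z^{L+1}\left(DV+[A,V]-\rho E-F\right)
\end{equation}
is now a polynomial of degree at most $n+L+2$ which is divisible by $z^m$. Neither
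$n$ nor $L$ depends on $N$. By (\ref{m}), the expression vanishes identically once
$N>n+L+2$.

We have found an exact solution $\V$ of (\ref{zc}) which is a Laurent polynomial in
$\z$ and has $\rho(\mu)=0$. In appendix A we prove that a Laurent polynomial
solution is uniquely determined by $F$ and has the form (\ref{V}). By uniqueness,
all poles give the same $\V$. Hence $F=F_{S,U,\rho}$ with $\rho$ vanishing at every
pole of $K$.

\subsection{Uniqueness of the time component}

Equations (\ref{C1}) and (\ref{C2}) are linear in $(F,G,T)$. After subtracting the
triple of section 4, it remains to show that $F=0$ implies $G=0$ and $T=0$.

In this case (III) applies directly to (\ref{C1}). It shows that $T$ commutes with
the $X_\xi$ of high grade, hence with all of them by (II). Then $Z_\xi T=0$ for all
$\xi\in\G_{\ge0}$, and so $T=T(t,y)$. In (\ref{C2}), the left side depends only on
$x$, $t$ and the variables of $\psi$, and the right side only on $t$ and $y$.
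Therefore $G=G(t)$.

Put $\Omega=(TK)K^{-1}$. Differentiating $X_AK=KA-\tilde AK$ along $T$ gives
\begin{equation}
X_A\Omega+[\tilde A,\Omega]=-G .
\label{Om}
\end{equation}
Let $\bar X$ be the action (\ref{X}) for $K^{-1}$, so that $X_A=\bar X_{\tilde A}$,
and let $\bar\nabla_\xi=\bar X_\xi+\ad\xi$. Since $w$ is arbitrary, (\ref{Om}) splits
into $\bar\nabla_H\Omega=0$ and $\bar\nabla_{\z E}\Omega=-G$. We also have
$\bar\nabla_HG=0$. Taking commutators as in (\ref{vdm}) gives
$\bar\nabla_{\z e_i}\Omega=0$ for each $i$. Summing over $i$ yields $G=0$. Moreover
$\bar\nabla_\xi\Omega=0$ for all $\xi\in\G_{>0}$, and for $\xi\in P\G_{>0}$ this reads
$[\xi,\Omega]=0$. Hence $\Omega=0$, and $T=0$ by (b). This completes the proof of
(\ref{main}).

\subsection{Local equations}

Suppose that $F$ is local. The vector fields $Y_i$ defined by
$Y_i\Phi=\Phi\,\z e_i$ act only on the $I_j$ and commute with $D$. So $Y_i\V$ solves
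(\ref{zc}) with zero right hand side, and it vanishes by appendix A. From
(\ref{V}),
\begin{equation}
0=Y_i\V=\left(\Phi\left(\z[e_i,U]-\rho_-e_i\right)\Phi^{-1}\right)_{<0}.
\end{equation}
Thus $\z[e_i,U]-\rho_-e_i$ has no negative powers of $\z$. By (I), $\rho_-=0$ and
$U=\z^{-1}\sum_ib_if_i$. Then $\rho=\kappa\z$, and $\rho(\mu)=0$ forces $\kappa=0$.
The contribution of $U$ to $F$ is $[E,\sum_ib_ie^{\alpha_i(\phi)}f_i]$, which gives
(\ref{local}). The main result is proved.

\section{Examples}

Take $\g=sl(2)$ and $\ell=2$. We write $2\times2$ matrices, with scalar fields
multiplying ${\rm diag}(1,-1)$. Conjugation by ${\rm diag}(\z,1)$, with
$\lambda=\z^2$, brings the Lax operator of \cite{grz} to the form
\begin{equation}
A=\begin{pmatrix}v&\z\\ \z&-v\end{pmatrix}.
\end{equation}
Put $p=\phi+\psi$ and $q=\phi-\psi$.

\subsection{The type-II transformation}

The auxiliary fields are $y=(q,\chi)$, where $\chi=\Lambda-p$ and $\Lambda$ is the
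auxiliary field of \cite{grz}. The gauge matrix becomes
\begin{equation}
K=\begin{pmatrix}
1-\dfrac{e^{q}}{\sigma^2\z^2}&\dfrac{e^{\chi}(e^q+e^{-q}+\eta)}{2\sigma\z}\\[3mm]
-\dfrac{2e^{-\chi}}{\sigma\z}&1-\dfrac{e^{-q}}{\sigma^2\z^2}
\end{pmatrix},\qquad
\det K=1+\frac{\eta}{\sigma^2\z^2}+\frac1{\sigma^4\z^4},
\end{equation}
and (\ref{gauge}) holds with $w=v-q_x$ and
\begin{equation}
q_x=-\frac{e^\chi}{2\sigma}(e^q+e^{-q}+\eta)-\frac{2}{\sigma}e^{-\chi},\qquad
\chi_x=-2v+q_x+\frac{e^\chi}{2\sigma}(e^q-e^{-q}).
\label{II}
\end{equation}
At $\z=0$ the matrix $\z^2K$ is proportional to ${\rm diag}(e^q,e^{-q})$. Conditions
(a)--(c) therefore hold in the adjoint representation, with $\Pi=1$. The poles are
the zeros of $\det K$.

The main result now applies for any fixed $\sigma\ne0$ and any $\eta$, including the
confluent values $\eta=\pm2$. {\it The local equations admitting (\ref{II}) as the
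space component of a BT are exactly (\ref{intro}), and $\psi$ necessarily obeys the
same equation as $\phi$.} The other admissible equations are obtained by adding
negative flows, and non-isospectral flows with $\rho$ vanishing at the zeros of
$\det K$.

For the flows of the hierarchy, the time component can be put in the classical
Riccati form \cite{wsk}. Let $\eta=-2\cosh2\tau\ne\pm2$. At
$\z_\pm=e^{\pm\tau}/\sigma$ the kernel of $K$ is spanned by $(1,m_\pm)^T$, where
\begin{equation}
m_\pm=\frac{2e^{-\chi\mp\tau}}{1-e^{-q\mp2\tau}} .
\end{equation}
Since $\rho=0$ and $\det K$ is constant, (\ref{Kt}) holds for the $2\times2$
matrices. Applying it to these vectors gives
\begin{equation}
\pa_tm_\pm=V_{12}(\z_\pm)\,m_\pm^2+2V_{11}(\z_\pm)\,m_\pm-V_{21}(\z_\pm).
\end{equation}
These two equations determine $q_t$ and $\chi_t$ for every positive or negative
time. For the sinh-Gordon flow, $V_{11}=0$, $V_{12}=\z^{-1}e^{-2\phi}$ and
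$V_{21}=\z^{-1}e^{2\phi}$. The time derivative of $\ln(m_+/m_-)$ then gives
\begin{equation}
q_t=-2\sigma e^{-\Lambda}-\frac\sigma2e^{\Lambda}(e^q+e^{-q}+\eta),
\end{equation}
in agreement with \cite{grz}.

\subsection{An equation outside the hierarchy}

The type-I transformation has $y=p$ and, for a fixed $a\neq0$,
\begin{equation}
K=1-\frac a\z\begin{pmatrix}0&e^{-p}\\ e^{p}&0\end{pmatrix},\qquad
p_x=2v+2a\sinh p .
\end{equation}
The poles are $\z=\pm a$, and $\Pi$ exchanges $e_0$ and $e_1$. The local equations
are again (\ref{intro}), with $b_+$ and $b_-$ exchanged in the equation for $\psi$.

The simplest admissible non-isospectral flow has $\rho=\z-a^2/\z$. Let
$\pa_xJ_\pm=e^{\pm2\phi}$, so that $J_\pm$ are the components of $-I_1$. Formula
(\ref{V}) with $S=U=0$ gives
\begin{equation}
\phi_{xt}=(x\phi_x)_x-a^2\left(e^{2\phi}J_--e^{-2\phi}J_+\right).
\label{exc}
\end{equation}
The transformed nonlocal variables and the time component are
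\begin{equation}
\tilde J_\pm=J_\mp+\frac{e^{\mp q}}a,\qquad
p_t=xp_x-a\left(e^{-q}J_+-e^{q}J_-\right).
\end{equation}
This can be checked directly. Let $F$ and $G$ be the right hand side of (\ref{exc})
for $\phi$ and $\psi$. Using $q_x=-2a\sinh p$, one finds $G-F=2a\,p_t\cosh p$ and
$\pa_xp_t=F+G$, which together are (\ref{C1}) and (\ref{C2}). By the main result,
(\ref{exc}) admits the type-I transformation only for the parameter values $\pm a$.

\section{Conclusions and Further Developments}

We have determined the exact extent of the universality of a B\"acklund-gauge
matrix. Among local equations, the space component of one transformation, with no
free parameter, already singles out the mKdV hierarchy and its affine Toda terms.
A local equation which admits one such transformation therefore admits all of
them, and has a zero curvature representation with a spectral parameter. The gauge
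form of the time component, which is an ansatz in \cite{grz}, is forced.

Among nonlocal equations the hierarchy is not the whole answer, as (\ref{exc})
shows, but the only additions are the non-isospectral flows which fix the poles.
Together with $K(y;\z)$, every rescaled matrix $K(y;\z/s)$ satisfies (a)--(c). Since
$\rho$ is a Laurent polynomial determined by $F$, an equation admits these
transformations for infinitely many $s$ exactly when it belongs to the hierarchy.

Our proof does not cover gauge matrices singular at $\z=0$, nor nonlocal variables
other than the $I_j$, such as eigenfunctions at a finite spectral value. It also
relies on the principal gradation, through (I) and (III). The corresponding
questions for the nonlinear Schr\"odinger and super mKdV hierarchies are not
settled here.

\section{Appendix A -- Laurent polynomial solutions of the zero curvature equation}

Let $\V=V+\rho\pa_\z$ solve (\ref{zc}), where $V$ is a $\g$-valued Laurent
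polynomial in $\z$ and $\rho$ is a Laurent polynomial with coefficients depending
only on $t$. We do not assume that $V\in\G$. We show that $\V$ is determined by $F$
and has the form (\ref{V}).

Write $\Theta^{-1}\V\Theta=V'+\rho\pa_\z$. Conjugate (\ref{zc}) by $\Theta$ and pair
the result with $E$, which commutes with $A'$. This gives
\begin{equation}
D(V',E)=\rho\left[(E,E)-\z^{-2}(a_1,E)+O(\z^{-3})\right]+(\Theta^{-1}F\Theta,E).
\label{pair}
\end{equation}
The last term is $O(\z^{-1})$, because $(F,E)=0$ by the gradation. The first two
orders of (\ref{theta}) are $v+[E,\theta_1]=0$ and
$a_1=D\theta_1+\frac12[v,\theta_1]+[E,\theta_2]$. Hence
\begin{equation}
(a_1,E)=D(\theta_1,E)+\tfrac12(v,v).
\end{equation}
Suppose that $\rho\neq0$ has highest power $\z^k$. If $k\ge2$, or if $F=0$, the
coefficient of $\z^{k-2}$ in (\ref{pair}) shows that a nonzero multiple of $(v,v)$
equals $Du$ for some function $u$. This is impossible: $u$ would have order zero,
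so $Du$ would be affine in $v$, whereas the Killing form is nondegenerate on $\h$.
Thus $\rho$ has no power above $\z$, and $\rho=0$ if $F=0$.

If $F=0$, we then apply (III) to $V(\z)$ for each fixed $\z\ne0$. It gives
$[\xi(\z),V(\z)]=0$ for all $\xi$ of high grade, so $V=0$. This proves uniqueness.
The substitution $\V(\z)\to\gamma^{-1}\V(\omega\z)\gamma$ preserves (\ref{zc}), and so
it fixes $\V$. Therefore $V\in\G$ and $\rho\in\z\,\C[\z^{-\ell}]$.

Subtracting $\V_{0,0,\rho}$, we may now assume that $\rho=0$. Then
$D(\Phi^{-1}V\Phi)=\Phi^{-1}F\Phi$ has no negative powers of $\z$. By (III), the
element $U=(\Phi^{-1}V\Phi)_{<0}$ depends only on $t$, and
$V_{<0}=(\Phi U\Phi^{-1})_{<0}$. Subtracting $\V_{0,U,0}$, we may assume that
$V=\sum_{j=0}^k\z^jV^{(j)}$.

The highest power in (\ref{zc}) gives $V^{(k)}\in\s$. If $k=0$, this means
$V^{(0)}\in\h\cap\s=0$. If $k\ge1$, the next power gives
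\begin{equation}
DV^{(k)}+[v,V^{(k)}]+[E,V^{(k-1)}]=0 .
\end{equation}
Both commutators are orthogonal to $\s$, so $DV^{(k)}=0$ and $V^{(k)}$ depends only
on $t$. Subtracting $\V_{S,0,0}$ with $S=\z^kV^{(k)}$ lowers the degree. Induction on
$k$ completes the proof.

\section{Appendix B -- The remaining vector fields and existence of $K$}

We prove (\ref{X}) for $\xi=\rho\pa_\z\in\cL$. Fix $y$ and a pole $\mu$. Since
$K(y;\infty)=1$, the matrix $K$ takes values in the adjoint group. The Cartan
decomposition \cite{im} states that $K=g_1z^\nu g_2$, where $\nu$ is a coweight and
$g_1,g_2$ are formal power series in $z=\z-\mu$ with values in that group. Then
\begin{equation}
(\pa_zK)K^{-1}=(\pa_zg_1)g_1^{-1}+z^{-1}g_1\nu g_1^{-1}
+K\left(g_2^{-1}\pa_zg_2\right)K^{-1}.
\end{equation}
After multiplication by $\rho$ the first two terms are regular, because
$\rho(\mu)=0$. By (II), choose $\beta\in\G_{\ge0}$ which agrees with
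$\rho\,g_2^{-1}\pa_zg_2$ to high order at one pole of each orbit. Then
$K(\xi+\beta)K^{-1}$ is regular at these poles, and by (a) at all poles, so it
belongs to $\cL$. Hence the tangent vector $-X_\beta(y)$ solves (\ref{X}) at the
point $y$. With $\tilde\xi$ given by (\ref{tilde}), equation (\ref{X}) is a linear
system for $X_\xi$ with analytic coefficients and a unique solution at each point.
The solution is therefore analytic.

Finally, matrices satisfying (a)--(c) are provided for every $\G$ by the standard
dressing construction \cite{zs,tu}, which is not needed for the proof above. Take
$\mu\ne0$ and a nonzero coweight $\nu$ of the Cartan subalgebra $\s$, and put
\begin{equation}
K^0=\prod_{j=0}^{\ell-1}\left(1-\frac{\omega^j\mu}{\z}\right)^{\nu_j},\qquad
\nu_j=\gamma^j\nu\gamma^{-j}.
\end{equation}
This matrix has a pole at $\mu$ and satisfies (a). It is regular at $\z=0$ because
$\sum_j\nu_j\in\h\cap\s=0$. For $g$ close to the identity in the group generated by
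$\G_{\ge0}$, Birkhoff factorization on a large circle gives $K^0g=\tilde gK$. Here
$\tilde g$ is holomorphic inside the circle, and $K$ is rational, with
$K(\infty)=1$ and the same denominator $P$ as $K^0$. The infinitesimal form of this
action is (\ref{X}), and $P\G_{\ge0}$ acts trivially. The local orbit of $K^0$ is
thus finite dimensional, and local coordinates $y$ on it satisfy (b) and (c).

\end{document}
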